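\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Z}{\mathcal{Z}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Sp}{\mathcal{S}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Nat}{\mathsf{Nat}}
\newcommand{\Map}{\mathsf{Map}}
\newcommand{\Fun}{\mathsf{Fun}}
\newcommand{\Mon}{\mathsf{Mon}}
\newcommand{\CMon}{\mathsf{CMon}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Pic}{\mathsf{Pic}}
\newcommand{\Kar}{\mathsf{Kar}}
\newcommand{\Sym}{\mathsf{Sym}}
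\newcommand{\ab}{\mathsf{ab}}
\newcommand{\tw}{\mathsf{tw}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ox}{\otimes}

\title{Inner Automorphisms of Higher and Braided Monoidal Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the covariant isotropy group of a monoidal $(\infty,m)$-category is its
Picard $\infty$-group, for every $m$. This extends the theorems of Hofstra, Parker and
Scott on strict monoidal categories and of Hofstra and Karvonen on monoidal categories.
We also compute the isotropy of $E_n$-monoidal $\infty$-groupoids for every $n$, and of
symmetric monoidal $(\infty,m)$-categories. Finally, we determine the isotropy $2$-group
of an arbitrary braided monoidal category. Its group of components is infinite cyclic.
Its fundamental group is the Picard group of the idempotent completion, which can be
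larger than the Picard group of the category itself.
\end{abstract}

\section{Introduction}

Conjugation by an element of a group $G$ acts on every group that receives a
homomorphism from $G$, and these actions commute with all homomorphisms under $G$.
Bergman~\cite{Bergman} showed that every family of automorphisms with this property
comes from a unique element of $G$. The property makes sense for an object $A$ of any
category or $\infty$-category $\E$, and leads to the \emph{covariant isotropy group}
\[
  \Z(A):=\Aut(\pi_A\colon \E_{A/}\to\E),
\]
where $\pi_A$ is the projection. An element of $\Z(A)$ is a coherent choice of an
automorphism of $B$ for each map $A\to B$. When $\E$ is an $\infty$-category, $\Z(A)$
is a group in spaces.

The isotropy group of a monoid is its group of units~\cite{HPS18}. Hofstra, Parker and
Scott~\cite{HPS} proved that the isotropy group of a strict monoidal category is its
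group of strictly invertible objects. The strongest extension known to us is due to
Hofstra and Karvonen~\cite{HK}. They proved that the isotropy $2$-group of a monoidal
category is its Picard $2$-group, and they treated diagrams of monoidal categories too.
In homotopy theory, Dwyer and Szymik~\cite[Section 7.6]{DS} computed the coherent
endomorphisms of the identity functor on $A_\infty$-spaces and raised the same problem
for $E_n$-spaces. The invertible ones form the isotropy group of the trivial $E_n$-space.

The present paper goes further in two directions: the dimension of the category, and
the commutativity of its tensor product. Write $\Pic$ for the $\infty$-group of
invertible objects and $\B$ for delooping. Our first result (Theorem~\ref{thm:picard})
is that
\[
  \Z(\C)\simeq\Pic(\C)\qquad\text{for every monoidal $(\infty,m)$-category $\C$.}
\]
It holds for weak and strict $m$-categories as well, so it includes monoidal
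bicategories and the theorem of~\cite{HPS}. For symmetric monoidal structures the
isotropy is trivial (Proposition~\ref{prop:sym}). Between these extremes we prove
(Theorem~\ref{thm:En}) that
\begin{equation}\label{eq:En}
  \Z(A)\simeq\Omega\Aut(E_n)\times\B^{n-1}\Pic(A)
  \qquad\text{for every $E_n$-monoidal $\infty$-groupoid $A$.}
\end{equation}

These results suggest that \eqref{eq:En}, suitably truncated, holds for all
$E_n$-monoidal categories. This is false already for braided monoidal categories, where
the correct answer (Theorem~\ref{thm:braided}) is
\[
  \Z(\C)\simeq\mathbb Z\times\B\,\pi_0\Pic(\Kar\,\C).
\]
Here $\Kar\,\C$ is the idempotent completion. No rigidity, linearity or finiteness is
assumed. Thus a braided category has natural symmetries that come from invertible
objects which it does not contain. The general case of $E_n$-monoidal
$(\infty,m)$-categories with $2\le n<\infty$ and $m\ge1$ is not settled here.

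As in~\cite{HPS}, we study the effect of adjoining indeterminates, and we use the
reduction by coproducts and density of~\cite[Section 2]{HK}. In higher dimensions,
normal forms are replaced by a fibre sequence for the projection $A\sqcup B\to A$. In
the braided case they are replaced by an invariant of string diagrams, obtained by
unrolling a diagram around one of its strands.

\section{Monoids in higher categories}\label{sec:prelim}

We use the language of~\cite{HA}. We write $\Sp$ for the $\infty$-category of spaces
and $\Nat$ for spaces of natural transformations. The $\infty$-categories of monoids
and commutative monoids in $\V$ are $\Mon(\V)$ and $\CMon(\V)$, and $\Mon_n$ is the
$\infty$-category of $E_n$-monoids in $\Sp$. Free algebras are denoted by $F(S)$. We
often use that an adjunction $F\dashv U$ gives
\begin{equation}\label{eq:mate}
  \Nat(HU,H')\simeq\Nat(H,H'F).
\end{equation}

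\begin{definition}
A \emph{base} is a presentable cartesian closed $\infty$-category $\V$ whose coproducts
are disjoint and universal. Put $\Gamma=\Map(1,-)$. For a monoid $A$ in $\V$, let
$\Pic(A)=(\Gamma A)^\times$ be the union of the invertible components of $\Gamma A$.

A base is \emph{cellular} if it has a small dense full subcategory $\Theta$ containing
$1$ such that $\Map(\theta,-)$ preserves coproducts for each $\theta\in\Theta$ and
$\End(\id_\Theta)$ is contractible.
\end{definition}

\begin{example}\label{ex:bases}
Every $\infty$-topos is a base. For $0\le m<\infty$, the following are cellular bases:
\begin{itemize}
\item the $\infty$-category $\Cat_m$ of $(\infty,m)$-categories;
\item its full subcategory of weak $(k,m)$-categories, for each $k\geq m$;
\item the ordinary category of strict $m$-categories.
\end{itemize}
Each is a cartesian closed localization of presheaves on Joyal's category $\Theta_m$
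(see~\cite{Rezk} for the weak cases), contains the representables, and is closed under
coproducts of presheaves. A natural endomorphism of $\id_{\Theta_m}$ is the identity on
the free $j$-cell, by induction on $j$, because the top cell is determined by its source
and target. Hence it is the identity on every object.
\end{example}

\begin{lemma}\label{lem:cell}
Let $\V$ be cellular and $k\ge0$. Then $\Nat((-)^k,-)\colon\Fun(\V,\V)\to\Sp$ preserves
coproducts, and $\Nat((-)^k,\id)$ is the discrete set of the $k$ projections.
\end{lemma}

\begin{proof}
The functor $S\mapsto\Map(\theta,S^k)$ is represented by the $k$-fold coproduct
$k\cdot\theta$. By density and the Yoneda lemma, $\Nat((-)^k,P)$ is therefore the end
$\int_{\theta\in\Theta}\Map(\theta,P(k\cdot\theta))$. This is a limit over a connected
category, since $\Theta$ has a terminal object, and connected limits of spaces commute
with coproducts. Both claims follow. In the second, the end is a coproduct of $k$
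copies of $\End(\id_\Theta)$.
\end{proof}

\begin{lemma}\label{lem:words}
For a monoid $A$ and an object $S$ in a base, alternating multiplication is an
equivalence $\coprod_{r\ge0}A^{r+1}\times S^r\to A\sqcup F(S)$.
\end{lemma}

\begin{proof}
We have $F(S)=\coprod_rS^r$. For $A=F(S')$, the claim follows by splitting words in
$S'\sqcup S$ at their $S$-letters. Both sides preserve sifted colimits in $A$, and every
monoid is a sifted colimit of free ones.
\end{proof}

We also need two facts about $(\infty,n)$-categories.
\begin{description}
\item[(D1)] There is a fully faithful functor $\B^n$ from $\Mon_n$ to pointed
$(\infty,n)$-categories, whose right adjoint is the $n$-fold endomorphism functor
$\Omega^n$ \cite[Section 6.3]{GH}. If $A$ is grouplike, then $\B^nA$ is a space.
\item[(D2)] For a space $X$, taking fibres is an equivalence
$(\Cat_n)_{/X}\simeq\Fun(X,\Cat_n)$.
\end{description}
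Indeed, (D2) holds for presheaves on $\Theta_n$ by descent. The Segal and completeness
maps of~\cite{Rezk} have weakly contractible sources and targets, so a presheaf over $X$
is local for them exactly when its fibres are.

\section{Isotropy}\label{sec:isotropy}

All our categories of monoids have a zero object $1$. Let $\R(A)$ be the kernel of the
homomorphism $\Z(A)\to\Z(1)=\Aut(\id)$ induced by $A\to1$.

\begin{lemma}\label{lem:general}
Let $\E$ have finite coproducts and a zero object. Then, naturally in $A$,
\[
  \End(\pi_A)\simeq\Nat(\id,A\sqcup-),\qquad
  \Nat(\id,\mathsf{const}_A)\simeq *,\qquad
  \Z(A)\simeq\Z(1)\times\R(A).
\]
\end{lemma}

\begin{proof}
The first equivalence is \eqref{eq:mate} for the left adjoint of $\pi_A$. The second
holds because the colimit of $\id$ is $1$. Horizontal composition is a homomorphism
$\Aut(\id)\times\Z(A)\to\Z(A)$, which restricts to $\Z(1)\times\R(A)\to\Z(A)$. This is a
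map over $\Z(1)$ which is an equivalence on kernels, so it is an equivalence.
\end{proof}

We first treat monoids in spaces. Let $\Aut(E_n)$ be the space of automorphisms of the
$\infty$-operad $E_n$.

\begin{theorem}\label{thm:En}
Let $1\le n<\infty$. Naturally in $A\in\Mon_n$, there is an equivalence of groups
\[
  \Z(A)\simeq\Omega\Aut(E_n)\times\Omega\B^n(A^\times).
\]
The first factor is trivial for $n=1$ and is $\mathbb Z$ for $n=2$. The second factor
is $\B^{n-1}\Pic(A)$.
\end{theorem}

The free objects $F(S)$ on finite sets are dense in $\Mon_n$, so transformations out of
$\id$ can be computed on these objects. For a space $K$, let $K\ox B$ be the colimit of
the constant $K$-diagram at $B$. Each point of $K$ gives a section of the fold map
$K\ox B\to B$. The next lemma says that these are all the natural sections.

\begin{lemma}\label{lem:sections}
On $\Mon_n$, the fibre of $\Nat(\id,K\ox-)\to\Nat(\id,\id)$ over the identity is $K$.
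\end{lemma}

\begin{proof}
Let $\ab\colon\Mon_n\to\CMon(\Sp)$ be left adjoint to the forgetful functor. For
$B=F(S)$, the square formed by $K\ox B\to B$ and $K\ox\ab B\to\ab B$ is the coproduct
over $r$ of the squares
\[
\begin{array}{ccc}
(E_n(r)\times K^r\times S^r)_{h\Sigma_r}&\longrightarrow&(K^r\times S^r)_{h\Sigma_r}\\
\downarrow&&\downarrow\\
(E_n(r)\times S^r)_{h\Sigma_r}&\longrightarrow&(S^r)_{h\Sigma_r}.
\end{array}
\]
It is therefore a pullback. By density and adjunction, the fibre we want is that of
$\Nat(\ab,K\ox\ab)\to\Nat(\ab,\ab)$ over the identity.

Colimit-preserving functors $\Mon_n\to\CMon(\Sp)$ correspond to $E_n$-monoids in
$\CMon(\Sp)^{\mathrm{op}}$, by evaluation at $F(1)$. This $\infty$-category is
semiadditive, so its $E_n$-monoids are just its objects \cite[Proposition 2.4.3.9]{HA}.
The last map is thus identified with
$\coprod_r(K^r)_{h\Sigma_r}\to\coprod_r\B\Sigma_r$. Its fibre over the generator is $K$.
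\end{proof}

Suppose that $A$ is grouplike, and put $X=\B^nA$ and $G=\Omega X$. A map $A\to B$ gives
$f\colon X\to\B^nB$, and hence a family of $E_n$-monoids $\Omega^n(\B^nB,f(x))$ indexed
by $x\in X$. At the base point this is $B$. We obtain a pointed map
$X\to\Fun((\Mon_n)_{A/},\Mon_n)$, and so a homomorphism $G\to\Z(A)$. It is natural in
$A$, so it lifts to $\R(A)$. For $n=1$ it is conjugation.

\begin{lemma}\label{lem:grouplike}
For grouplike $A$, the homomorphism $G\to\R(A)$ is an equivalence.
\end{lemma}

\begin{proof}
We adapt the classical description of the fibre of a pinch map $X\vee Y\to X$
(see~\cite{Gray}). By (D2), $(\infty,n)$-categories over $X$ with a section are functors
from $X$ to pointed $(\infty,n)$-categories. The functor $Y\mapsto X\vee Y$ is left
adjoint to taking the fibre at the base point. It therefore corresponds to left Kan
extension along $*\to X$. Hence the fibre of $X\vee Y\to X$ is the free $G$-object
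$G\ox Y$. Take $Y=\B^nB$ and apply $\Omega^n$. Since $\B^n$ preserves colimits and
$\Omega^n\B^n\simeq\id$, we get a fibre sequence
\[
  G\ox B\xrightarrow{\ \kappa\ }A\sqcup B\longrightarrow A,
\]
natural in $A$ and $B$.

The inclusion of the fibre over $x$ into $(X\vee Y,x)$ is a pointed map natural in
$x\in X$. So $\kappa$ is $G$-equivariant for the action just constructed, and it extends
the coproduct inclusion of $B$. By Lemma~\ref{lem:general}, $\kappa$ induces an
equivalence $\Nat(\id,G\ox-)\simeq\End(\pi_A)$. By equivariance, this sends the section
given by $g\in G$ to the action of $g$. By naturality for $A\to1$, it identifies the
fold map with $\End(\pi_A)\to\End(\pi_1)$. Lemma~\ref{lem:sections} now shows that the
fibre of the latter map over the identity is $G$. All its points are invertible, so it
is $\R(A)$.
\end{proof}

\begin{lemma}\label{lem:units}
For every $A\in\Mon_n$, the map $\Z(A^\times)\to\Z(A)$ is an equivalence.
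\end{lemma}

\begin{proof}
It suffices to prove two things for finite sets $S$. First,
$A^\times\sqcup F(S)\to A\sqcup F(S)$ is an inclusion of components. Second, each
$\alpha\in\Z(A)$ maps $F(S)$ into these components. For then
$\End(\pi_{A^\times})\to\End(\pi_A)$ is an inclusion of components whose image contains
all units.

Let $n=1$. The first claim follows from Lemma~\ref{lem:words}. On
$\pi_0(A\sqcup F\{x\})$, the element $\alpha$ substitutes a word for $x$. The number of
occurrences of $x$ is multiplicative under substitution. So $\alpha(x)=axb$ and
$\alpha^{-1}(x)=a'xb'$, and composing in both orders shows that $a$ and $b$ are units.
Naturality gives the same formula for each generator of $F(S)$.

Let $n\ge2$. Then $\pi_0A$ is commutative, so there is a map $A\to\{1,0\}$ to the
multiplicative monoid whose fibre over $1$ is $A^\times$. Taking the fibre over $1$ is a
functor $(\Mon_n)_{/\{1,0\}}\to\Mon_n$. It preserves sifted colimits, and sends the free
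object on a space over $\{1,0\}$ to the free object on its fibre. So it preserves finite
coproducts. Consequently $A^\times\sqcup B$ is the preimage of $A^\times$ under
$A\sqcup B\to A$. Any natural map $B\to A\sqcup B$ lands there, since
$\Nat(\id,\mathsf{const}_A)$ is contractible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:En}]
By Lemmas~\ref{lem:general}, \ref{lem:grouplike} and~\ref{lem:units}, it remains to
identify $\Z(1)$, the loop space at $\id$ of the autoequivalences of $\Mon_n$. The
forgetful functor to $\Sp$ has automorphism space $\Aut(F(1))\simeq E_n(1)\simeq*$. So
we may restrict to autoequivalences over $\Sp$. By monadicity these are the
automorphisms of the free $E_n$-algebra monad. Passing to free algebra monads identifies
one-coloured $\infty$-operads with analytic monads on $\Sp$ and cartesian
morphisms~\cite{GHK,Haugseng}. Equivalences are cartesian, so
$\Z(1)\simeq\Omega\Aut(E_n)$. Finally, $\Aut(E_1)$ is discrete, and
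$\Aut(E_2)\simeq O(2)$ by~\cite{Horel}.
\end{proof}

\section{Monoidal higher categories and the Picard group}\label{sec:picard}

We now pass from spaces to an arbitrary base.

\begin{theorem}\label{thm:picard}
Let $A$ be a monoid in a base $\V$. Naturally in $A$, there is an equivalence of groups
\[
  \Z(A)\simeq\Aut(\id_{\Mon(\V)})\times\Pic(A).
\]
If $\V$ is cellular, the first factor is trivial. In particular, $\Z(\C)\simeq\Pic(\C)$
for every monoidal $(\infty,m)$-category, monoidal weak $(k,m)$-category, or strict
monoidal strict $m$-category $\C$, with isotropy taken in the corresponding $\Mon(\V)$.
\end{theorem}

\begin{proof}
Let $U\colon\Mon(\V)_{A/}\to\V$ be the forgetful functor, and let $\mathcal T_A$ be the
full subcategory of $\Fun(\Mon(\V)_{A/},\V)$ on the finite powers $U^k$. The functor
$\pi_A$ is a monoid structure on $U$ in $\mathcal T_A$, and $\End(\pi_A)$ is the
endomorphism space of this monoid. It is thus an end, over the simplex category, of
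mapping spaces of $\mathcal T_A$.

Define $\mathcal T'_{\Gamma A}$ in the same way for the monoid $\Gamma A$ in $\Sp$. For
$v\in\V$ and $B$ under $A$, the space $\Map(v,B)$ is a monoid under $\Gamma A$. By the
Yoneda embedding of $\V$, precomposition with $(v,B)\mapsto\Map(v,B)$ gives a functor
$\mathcal T'_{\Gamma A}\to\mathcal T_A$. It is natural in $A$, and it preserves products
and the monoid $U$. By \eqref{eq:mate} and Lemma~\ref{lem:words}, the map $A\to1$ gives
the following square of spaces of operations $U^k\to U$:
\begin{equation}\label{eq:square}
\begin{array}{ccc}
\coprod_w(\Gamma A)^{|w|+1}&\longrightarrow&
  \Nat\bigl((-)^k,\coprod_rA^{r+1}\times(-)^r\bigr)\\
\downarrow&&\downarrow\\
\{w\}&\longrightarrow&\Nat\bigl((-)^k,\coprod_r(-)^r\bigr).
\end{array}
\end{equation}
Here $w$ runs over all words in $k$ letters, and $|w|$ is the length.

Fix $w$ of length $r$. Since coproducts are disjoint and universal, the fibre of the
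right-hand map over $w$ is $\Nat((-)^k,\mathsf{const}_{A^{r+1}})$. Evaluation at the
terminal object identifies this with $(\Gamma A)^{r+1}$. So \eqref{eq:square} is a
pullback. Taking products, ends and units gives $\R(\Gamma A)\simeq\R(A)$, and
$\R(\Gamma A)\simeq\Pic(A)$ by Lemmas~\ref{lem:grouplike} and~\ref{lem:units}. The first
claim now follows from Lemma~\ref{lem:general}.

If $\V$ is cellular, the bottom map of \eqref{eq:square} is an equivalence by
Lemma~\ref{lem:cell}. So $\Z(1)$ is the same in $\V$ as in $\Sp$, where it is trivial by
Theorem~\ref{thm:En}. The last claim follows from Example~\ref{ex:bases}.
\end{proof}

For strict $1$-categories this is the theorem of~\cite{HPS}. For weak $(1,1)$-categories
it gives the Picard $2$-group, as in~\cite{HK}, while asking for naturality only with
respect to invertible $2$-cells.

\section{Braided monoidal categories}\label{sec:braided}

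Let $\C$ be a small braided monoidal category, with braiding $c$ and unit $1$. We draw
$c_{a,b}$ with $a$ passing in front of $b$. The $2$-group $\Z(\C)$ consists of the
pseudonatural autoequivalences of the projection from braided monoidal categories under
$\C$, and the invertible modifications between them. One may use all monoidal natural
transformations as $2$-cells, as in~\cite{HK}, or only the invertible ones, as above.
Our result holds for both conventions.

Two constructions give elements of $\Z(\C)$. Both are familiar for a single braided
category; see for instance~\cite{JS93,DN}.
\begin{itemize}
\item The \emph{twist} $\tw$ is the identity functor with tensor constraint
$c_{y,x}c_{x,y}$.
\item Let $u$ be invertible in $\Kar\,\C$, let $\D$ be under $\C$, and let $d\in\D$. The
\emph{monodromy} $m_u(d)$ is the unique automorphism of $d$ such that
$u\ox m_u(d)=c_{d,u}c_{u,d}$ in $\Kar\,\D$. It lies in $\D$ because $\D$ is full in
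$\Kar\,\D$. It is natural and monoidal in $d$, and multiplicative in $u$.
\end{itemize}

\begin{theorem}\label{thm:braided}
The group $\pi_0\Z(\C)$ is infinite cyclic, generated by $\tw$. The map $u\mapsto m_u$
is an isomorphism $\pi_0\Pic(\Kar\,\C)\to\pi_1\Z(\C)$. As a $2$-group,
\[
  \Z(\C)\simeq\mathbb Z\times\B\,\pi_0\Pic(\Kar\,\C).
\]
\end{theorem}

\subsection{Braided categories and indeterminates}

Let $\C\la x_1,\dots,x_k\ra$ be obtained by freely adjoining objects $x_i$. We use Joyal
and Street's description of free braided monoidal categories by progressive polarised
diagrams in $\mathbb R^2\times[0,1]$ \cite[Chapter 3]{JS91}. Here \emph{progressive}
means that edges move upward in the time coordinate $t$. \emph{Polarised} means that the
edges entering and leaving a vertex are ordered along the left-to-right direction of the
plane. We take edges and deformations to be smooth.

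Imposing the relations of $\C$ gives the following description. A morphism of
$\C\la x_1,\dots,x_k\ra$ is a diagram whose vertices are labelled by morphisms of $\C$
and whose edges are labelled by objects of $\C$ or by indeterminates. Strands labelled
by indeterminates meet no vertices. Equality is generated by two moves:
\begin{description}
\item[(M1)] deformation;
\item[(M2)] replacing the contents of a box which meets only $\C$-labelled edges by a
diagram with the same value in $\C$, where everything outside the box is vertical during
the time interval of the box.
\end{description}
We write substitutions as $f(x\ox y)$ or $f(1)$; they double or delete a strand.
Deleting the $\C$-labelled part of a morphism leaves its \emph{underlying braid}. A
\emph{scalar} is an endomorphism of $1$ in $\C$.

\begin{lemma}\label{lem:operations}
Let $U$ send a braided category under $\C$ to its underlying category. With either
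convention, the groupoid of pseudonatural transformations $U^k\to U$ is the maximal
subgroupoid of $\C\la x_1,\dots,x_k\ra$.
\end{lemma}

\begin{proof}
With all $2$-cells, this is the bicategorical Yoneda lemma. With invertible $2$-cells,
\eqref{eq:mate} identifies the groupoid with $\Nat((-)^k,\C\sqcup F(-))$. For a category
$S$, a morphism of $\C\sqcup F(S)$ is a morphism of $\C\la x\ra$ together with a
morphism of $S$ on each $x$-strand. So
$\C\sqcup F(S)\simeq\C\la x\ra\times_{\Sym(1)}\Sym(S)$, where $\Sym$ is the free
symmetric monoidal category. Hence $\Nat((-)^k,\C\sqcup F(-))$ maps to
$\Gamma\C\la x\ra$, and its fibre over a word with $r$ occurrences of $x$ is
$\Nat((-)^k,(-)^r)$. This is the set $k^r$ by Lemma~\ref{lem:cell}. Evaluation on the
generators identifies it with the corresponding fibre of
$\Gamma\C\la x_1,\dots,x_k\ra$.
\end{proof}

\subsection{The tails of a diagram}

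Let $\widehat\C$ be the category of presheaves of sets on $\C$, with Day convolution.
Braided functors extend to presheaves by left Kan extension, which we leave implicit.
The invertible objects of $\widehat\C$ are those of $\Kar\,\C$. Indeed, if $L$ is
invertible, then $\widehat\C(L,-)\cong\widehat\C(1,L^{-1}\ox-)$ preserves colimits, so
$L$ is a retract of a representable.

\begin{definition}
Let $e$ be a possibly empty word in distinct indeterminates other than $z$.
\begin{itemize}
\item $\mathcal N(e)$ is the group of automorphisms of $e\ox z$ with trivial underlying
braid.
\item $\mathcal M(e)$ is the set of triples $(L,R,v)$, up to isomorphisms of $L$ and $R$
compatible with $v$. Here $L,R\in\widehat\C$, and $v\colon e\to L\ox e\ox R$ is a
morphism of presheaves on the category obtained by adjoining the letters of $e$ to $\C$.
\end{itemize}
The set $\mathcal M(e)$ is a monoid with unit $(1,1,\id)$ and product
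\[
  (L',R',v')\cdot(L,R,v)=\bigl(L\ox L',\ R'\ox R,\ (L\ox v'\ox R)\circ v\bigr).
\]
\end{definition}

If $(L,R,v)$ is invertible, then so are $L$ and $R$. The two inverse equations then make
$v$ both a split monomorphism and a split epimorphism, so $v$ is invertible too. Also,
$(1,1,v)=(1,1,v')$ exactly when $v$ and $v'$ differ by an invertible scalar.

The next proposition is the key step. Its construction is suggested by the direct limit
invariants of symbolic dynamics~\cite{Krieger} and by the index of a one-dimensional
quantum cellular automaton~\cite{GNVW}, but it uses no results from those theories.

\begin{proposition}\label{prop:tails}
There are homomorphisms $\tau\colon\mathcal N(e)\to\mathcal M(e)$, natural in $\C$, with
the following properties.
\begin{enumerate}
\item[(a)] Let $f\in\Aut(e)$ have trivial underlying braid and become $\id_1$ when all
indeterminates are deleted. Then $\tau(f\ox z)=(1,1,f)$.
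\item[(b)] $\tau$ commutes with renaming, deleting and doubling a letter of $e$.
\item[(c)] Let $\tau(j)=(L,R,v)$, and let $y$ be a new indeterminate. Write $j(y\ox z)$
for the result of substituting $y\ox z$ for $z$. Then
\begin{align*}
\tau(j(y\ox z))&=\bigl(L,R,(L\ox e\ox c_{R,y})\circ(v\ox y)\bigr),\\
\tau(y\ox j)&=\bigl(L,R,(c_{y,L}\ox e\ox R)\circ(y\ox v)\bigr).
\end{align*}
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: unrolling.} Identify the plane with the complex numbers, with the
imaginary axis pointing to the back. We allow the endpoints of a diagram to be any
configuration ordered by $\mathrm{Re}+\mathrm{Im}$. These configurations form a convex
set containing the usual ones, so this creates no ambiguity. Put the letters of $e$ in a
short horizontal row near $-i$, and put $z$ at $0$.

Let $\Delta$ be a diagram for $j\in\mathcal N(e)$. Translating each time slice preserves
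polarisations, so we may assume that the $z$-strand is $\{0\}\times[0,1]$, also
throughout any move. Consider the universal covering of the punctured plane,
\[
  \theta+i\rho\longmapsto-i\exp(i\theta-\rho).
\]
Near $0$ it agrees to first order with translation by $-i$. Let $\widetilde\Delta$
consist of \emph{all} lifts of the $\C$-labelled part of $\Delta$, and of \emph{one}
lift of the strand of each letter of $e$, namely the lift starting near $0$. These
strands end where they start, because the underlying braid is trivial. The $\C$-labelled
part of $\widetilde\Delta$ is $2\pi$-periodic in $\theta$ and has no endpoints at
$t=0,1$.

The vertices of $\widetilde\Delta$ are polarised along the lifted left-to-right
direction, which makes the angle $-\theta$ with the $\theta$-axis. To evaluate a finite
piece of $\widetilde\Delta$, we first turn a small neighbourhood of each vertex through
the real angle $\theta$. This angle is a continuous function on the cover, so values are
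invariant under deformation. A lifted box can be shrunk and turned as a whole. So the
value of a piece depends on the contents of such a box only through their value in $\C$.

\emph{Step 2: cuts.} A \emph{cut} is a continuous, piecewise smooth function
$h\colon\mathbb R\to[0,1]$ of compact support, subject to two conditions.
\begin{itemize}
\item It equals $1$ on an interval containing the $\theta$-coordinates of the
$e$-strands, and it falls monotonically to $0$ on either side.
\item The two falling parts of the surface $t=h(\theta)$, which we call \emph{ramps},
avoid the vertices. Edges cross them only transversally and from below, at points with
distinct $\theta$.
\end{itemize}
By compactness of $\Delta$, the derivative $d\theta/dt$ is bounded along edges. So any
sufficiently gentle generic ramps define a cut, and the cuts form a directed set under
the pointwise order.

Let $l_h$ and $r_h$ be the tensor products, in order of $\theta$, of the labels of the
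edges crossing the left and right ramps. The part of $\widetilde\Delta$ below $h$ is
finite. Prolonging its loose ends vertically upward, we obtain a morphism
\[
  v_h\colon e\to l_h\ox e\ox r_h.
\]
For $h\le k$, take the part between the two cuts. Prolong its incoming ends vertically
downward and its outgoing ends vertically upward. It consists of a left and a right
piece, which give morphisms $l_h\to l_k$ and $r_h\to r_k$ of $\C$. Sliding everything
above a cut vertically upward is a deformation. Hence these morphisms are functorial in
$h\le k$ and carry $v_h$ to $v_k$. Define
\[
  L=\operatorname*{colim}_h l_h,\qquad R=\operatorname*{colim}_h r_h
  \qquad\text{in }\widehat\C .
\]
The $v_h$ determine $v\colon e\to L\ox e\ox R$, and we put $\tau(j)=(L,R,v)$. Any
cofinal family of cuts computes this triple.

\emph{Step 3: invariance.} Let $\Delta_s$ be a deformation, and fix $s_0$. Choose a cut
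for $\Delta_{s_0}$, and move its ramps outward by multiples of $2\pi$ to get a cofinal
sequence. By periodicity, all members of this sequence remain cuts for all $s$ in one
neighbourhood of $s_0$. On that neighbourhood the finite pieces change only by
deformations, so their values do not change. The triple is therefore locally constant in
$s$, which proves invariance under (M1).

The box in (M2) is convex and misses the $z$-strand, so its angular width is less than
$\pi$. During its time interval all other edges are vertical. Hence there is a short
$\theta$-interval between consecutive lifts of the box which contains no $\C$-labelled
edges during that time. Choose ramps that fall through the time interval of the box
inside translates of this $\theta$-interval, and are gentle elsewhere. They give a
cofinal family of cuts for both diagrams. Corresponding pieces differ by replacing
finitely many lifted boxes, so they have equal values. Thus $\tau$ is well defined, and
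it is clearly natural in $\C$.

\emph{Step 4: products.} Stack a diagram $\Delta'$ on top of $\Delta$. Take cuts $h'$ of
$\Delta'$ and $h$ of $\Delta$, with $h=1$ on the support of $h'$. The functions
$(h+h')/2$ form a cofinal family of cuts of the composite. The part below such a cut has
value
\[
  (l_h\ox v'_{h'}\ox r_h)\circ v_h\colon
  e\to l_h\ox l'_{h'}\ox e\ox r'_{h'}\ox r_h .
\]
Enlarging first $h$ and then $h'$ shows that the transition maps are the tensor products
of those for $\Delta$ and $\Delta'$. Day convolution preserves colimits in each
variable, so $\tau(j'j)=\tau(j')\cdot\tau(j)$. The identity diagram gives the unit.

\emph{Step 5: the three properties.} For (a), draw $f$ in a small disc around $-i$. The
lift consists of $f$ and a row of closed diagrams, each of value $\id_1$. Cuts whose
ramps fall between them give $(1,1,f)$.

For (b), renaming and deleting are immediate. The lift of a doubled strand is the
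doubled lift, with the two copies turning around each other through the angle
$-\theta$. The total turn is zero, since the strand returns to its starting point.

For (c), in $j(y\ox z)$ we may draw $y$ as a vertical strand at $-i\varepsilon$, closer
to the $z$-strand than the rest of $\Delta$. Its lift has large $\rho$, so it lies
behind all of $\widetilde\Delta$. In $y\ox j$ we may draw $y$ at $-i/\varepsilon$, and
its lift lies in front of all of $\widetilde\Delta$. In each case $y$ is joined to its
standard position at the bottom and top. The objects $l_h,r_h$ and their transition maps
are unchanged. Pulling $y$ out to the right in the first case, and to the left in the
second, gives the stated formulas.
\end{proof}

\subsection{Isotropy group}

We can now prove Theorem~\ref{thm:braided}, in two lemmas.

\begin{lemma}\label{lem:pi0}
The group $\pi_0\Z(\C)$ is infinite cyclic, generated by $\tw$.
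\end{lemma}

\begin{proof}
Let $\alpha\in\Z(\C)$. By Lemma~\ref{lem:operations}, its underlying functors are given
by a word $w\in\C\la x\ra$. The number of occurrences of $x$ is invariant under
isomorphism and multiplicative under substitution, so it is $1$. Using the braiding,
$w\cong a\ox x$ for some $a\in\C$, and $a\cong w(1)\cong1$ because $\alpha$ preserves the
unit. We may therefore assume that $w=x$.

The tensor and unit constraints of $\alpha$ are modifications. So they are given by an
automorphism $J(x,y)$ of $x\ox y$ and an invertible scalar. Transporting the structure
along this scalar, we may assume that the unit constraint is the identity. The axioms
for a monoidal functor then give $J(1,y)=\id$, $J(x,1)=\id$ and
\begin{equation}\label{eq:cocycle}
  J(x\ox y,z)\circ(J(x,y)\ox z)=J(x,y\ox z)\circ(x\ox J(y,z)).
\end{equation}
The underlying braid of $J$ lies in the pure braid group on two strands, which is
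$\mathbb Z$. It depends only on the isomorphism class of $\alpha$, because a braid on
one strand is trivial. This defines a homomorphism $\pi_0\Z(\C)\to\mathbb Z$ sending
$\tw$ to a generator. We show that its kernel is trivial.

Suppose that the underlying braid of $J$ is trivial, so that $J(x,z)\in\mathcal N(x)$.
Since $J(1,z)=\id$, property (b) shows that $\tau(J(x,z))$ becomes the unit when $x$ is
deleted. Hence
\[
  \tau(J(x,z))=(1,1,\varphi(x))\qquad\text{with }\varphi(1)=\id .
\]
Here $\varphi(x)$ is an automorphism of $x$ in $\C\la x\ra$, by the Yoneda lemma and
invertibility of the triple. Apply $\tau$ to \eqref{eq:cocycle} in $\mathcal N(x\ox y)$.
By (b), (a), (c) and (c) respectively, the four factors become the triples $(1,1,v)$
with $v$ equal to
\[
  \varphi(x\ox y),\qquad J(x,y),\qquad\varphi(x)\ox y,\qquad x\ox\varphi(y).
\]
Thus $\varphi(x\ox y)\circ J(x,y)$ and $\varphi(x)\ox\varphi(y)$ differ by a scalar.
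Deleting $x$ and $y$ shows that this scalar is the identity. So $\varphi$ is an
invertible modification from $\alpha$ to the identity.
\end{proof}

\begin{lemma}\label{lem:pi1}
The map $u\mapsto m_u$ is an isomorphism $\pi_0\Pic(\Kar\,\C)\to\pi_1\Z(\C)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:operations}, an element of $\pi_1\Z(\C)$ is an automorphism $g(z)$ of
$z$ in $\C\la z\ra$ such that $g(1)=\id$ and
\begin{equation}\label{eq:grouplike}
  g(y\ox z)=(g(y)\ox z)\circ(y\ox g(z)).
\end{equation}
Take $e$ to be empty and write $\tau(g(z))=(L,R,v)$. This triple is invertible, so
$\lambda(g):=[L]$ defines a homomorphism
$\lambda\colon\pi_1\Z(\C)\to\pi_0\Pic(\Kar\,\C)$.

Suppose that $L\cong1$. Since $v\colon1\to L\ox R$ is invertible, $\tau(g(z))$ is the
unit. By (c), so are $\tau(g(y\ox z))$ and $\tau(y\ox g(z))$. By \eqref{eq:grouplike} and
(a), the triple $(1,1,g(y))$ is then the unit, so $g(y)$ is multiplication by a scalar.
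Since $g(1)=\id$, we get $g=\id$. Thus $\lambda$ is injective.

It remains to compute $\lambda(m_u)$. The functor $\C\to\Kar\,\C$ induces an equivalence
on presheaves, so by naturality of $\tau$ we may assume that $u$ and $u^{-1}$ lie in
$\C$. Then $m_u(z)$ is drawn as an isomorphism $1\to u^{-1}\ox u$, followed by one turn
of the $u$-edge around $z$, followed by the inverse isomorphism. The lift is an infinite
zigzag whose edges are labelled alternately $u$ and $u^{-1}$. All its vertices are
isomorphisms, so $L\cong l_h$ for any cut $h$. The left ramp crosses an odd number of
consecutive edges of the zigzag. Hence $L\cong u^{\pm1}$, where the sign depends only on
the direction of the turn.

So $u\mapsto\lambda(m_u)$ is bijective. Since $\lambda$ is injective, $u\mapsto m_u$ is
bijective as well.
\end{proof}

The underlying functors of $\tw$ are identities, so $\pi_0\Z(\C)$ acts trivially on
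$\pi_1\Z(\C)$. A $2$-group is classified by its two homotopy groups, this action, and a
class in $H^3(\pi_0;\pi_1)$ \cite{BL}. That cohomology group vanishes for
$\pi_0=\mathbb Z$. Theorem~\ref{thm:braided} follows. \qed

\section{Further examples and applications}

\subsection{Symmetric monoidal structures}

\begin{proposition}\label{prop:sym}
A commutative monoid in a cellular base has trivial isotropy. In particular, so does
every symmetric monoidal $(\infty,m)$-category.
\end{proposition}

\begin{proof}
Since $\CMon(\V)$ is semiadditive, $A\sqcup B\simeq A\times B$. Lemma~\ref{lem:general}
then gives $\End(\pi_A)\simeq\End(\id)$. A product-preserving functor from a
semiadditive $\infty$-category to $\V$ lifts uniquely to $\CMon(\V)$
\cite[Section 2]{GGN}. So $\End(\id)\simeq\End(U)$ for the forgetful functor $U$. By
\eqref{eq:mate} and Lemma~\ref{lem:cell},
\[
  \End(U)\simeq\coprod_{r\ge0}\Nat\bigl(\id_\V,(-)^r_{h\Sigma_r}\bigr).
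\]
An element of the $r$th summand acts on the commutative monoid $\coprod_{\mathbb N}1$ as
multiplication by $r$. The units therefore lie in the summand $r=1$, which is
contractible by Lemma~\ref{lem:cell}.
\end{proof}

An $E_n$-monoidal structure on an ordinary category is symmetric once $n\ge3$. So
Theorems~\ref{thm:picard} and~\ref{thm:braided} and Proposition~\ref{prop:sym} determine
the isotropy of $E_n$-monoidal ordinary categories for every $n\geq 1$.

\subsection{Class groups}

\begin{proposition}\label{prop:class}
The isotropy of a braided monoidal category is not determined by its Picard $2$-group,
or even by its braided monoidal groupoid of objects and isomorphisms.
\end{proposition}

\begin{proof}
Let $\mathcal O$ be a Dedekind domain with nontrivial class group, such as
$\mathbb Z[\sqrt{-5}]$. Let $\C$ be the category of finitely generated free
$\mathcal O$-modules under tensor product, regarded as a braided category. Then
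$\Kar\,\C$ consists of the finitely generated projective modules, so $\pi_1\Z(\C)$ is
the class group. The maximal subgroupoid of $\C$ is idempotent complete and has only one
invertible object up to isomorphism. Its isotropy $2$-group is therefore just
$\mathbb Z$.
\end{proof}

\subsection{Diagrams}

If $\V$ is a base and $\mathcal J$ is a small $\infty$-category, then
$\Fun(\mathcal J,\V)$ is a base. For a diagram $(\C_j)_{j\in\mathcal J}$ of monoidal
$(\infty,m)$-categories, Theorem~\ref{thm:picard} therefore gives
\[
  \Z((\C_j)_j)\simeq\Z(1)\times\lim_j\Pic(\C_j).
\]
For $2$-categorical diagrams of ordinary monoidal categories, such a decomposition is
proved in~\cite{HK}, where the constant factor is identified with
$\Aut(\id_{\mathcal J})$.

\section{Conclusions and future work}

The Picard group describes the isotropy of monoidal structures in every categorical
dimension. For $E_n$-monoidal $\infty$-groupoids it appears delooped $n-1$ times, next
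to a factor that depends only on the operad. For braided categories, non-invertible
morphisms contribute as well, and they do so exactly through split idempotents. Several
questions remain open.

\begin{enumerate}
\item What is the isotropy of an $E_n$-monoidal $(\infty,m)$-category for
$2\le n<\infty$ and $m\ge1$? For $n=2$ and $m=1$, our results suggest
$\mathbb Z\times\B\,\Pic(\Kar\,\C)$. A proof along the present lines would need a
homotopy coherent form of Proposition~\ref{prop:tails}.
\item One can restrict attention to idempotent complete braided categories. The word $w$
in Lemma~\ref{lem:pi0} may then be a proper retract of a word. Invertible module
categories induce braided autoequivalences in the linear setting~\cite{DN}, so one may
ask whether a Brauer group appears in $\pi_0\Z(\C)$.
\item Our arguments use that the trivial monoid is a zero object, and the unrolling
construction duplicates diagrams. Neither is available for linear categories and linear
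functors, which require a different method.
\end{enumerate}

\end{document}
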